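\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathrm E}
\renewcommand{\P}{\mathrm P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\begin{document}

\begin{center}
\LARGE Change-Point Detection in Dynamic Networks\\ with Missing Nodes
\end{center}
\begin{center}
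Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Non-response and sub-sampling remove nodes from a network together with all their links. We study change-point detection when each of $T$ snapshots is the subgraph induced by a fresh random set of nodes, every node being present with probability $p$. The connection probabilities form an arbitrary $n\times n$ matrix with entries at most $\rho$. We find the minimax detection boundary in spectral norm, up to constants, for every $p$ when $T\ge\sqrt{n\rho}$ and for every $T$ when $p\le n^{-1/2}$. The boundary does not follow the $T^{-1/2}$ law known for missing links: it decays as $T^{-1}$, then as $T^{-1/4}$, then stays flat, and only then decays as $T^{-1/2}$. For the same number of observed pairs, detection can require fewer snapshots than with missing links by a factor of order $1/\rho$. This gain is due to the nodes that are seen only once. The optimal test runs in polynomial time.
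\end{abstract}

\section{Introduction}

When a large network is monitored over time, only a part of it is usually seen at each date. The missing part is seldom a scattered collection of links. A person who does not answer a survey, or an account left out of a sub-sample, disappears with all its links, and the set of available nodes varies from one date to the next. One then has to decide whether the network has changed by comparing subgraphs that barely overlap.

\citet{EK} asked for the smallest change that can be detected in a partially observed dynamic network. They were motivated by non-response, sub-sampling and the turnover of nodes. In their main model, however, links are missing independently of one another. They treat varying node sets under a step or H\"older graphon model, by keeping only the nodes present at every date. If each of $n$ nodes responds with probability $p$ at each of $T$ dates, this leaves $np^T$ nodes on average. The present paper studies the detection boundary when it is the nodes that are missing, with no block, rank or smoothness assumption on the network.

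\subsection{Contributions and comparison with previous results}

The question we address is the following: {\it how large must a change be to be detected, if each snapshot shows a different random part of the network?}

For complete observations, minimax rates for two-sample testing in spectral and Frobenius norms are due to \citet{GGCL}. Optimal change-point localization is studied by \citet{WYR}, and detection of sparse changes by \citet{FLLS}. For independently missing links, \citet{EK} show that the Matrix CUSUM test is rate optimal when the observed degrees are at least polylogarithmic; see \citet{XDY} for the online problem. If the connection probabilities are at most $\rho$ and each pair is observed with probability $p^2$, the rate of \citet{EK} for the spectral norm of the jump is
\begin{equation}\label{eq:links}
\frac1p\Bigl(\frac{n\rho}{T}\Bigr)^{1/2}.
\end{equation}

Sampling of induced subgraphs has been analyzed for other tasks, among them motif counting \citep{KW} and detecting correlation between two graphs \citep{HY}. \citet{KTS} use a node sub-sample to speed up two-sample tests for low-rank models, and \citet{Dan} studies two-sample testing for unlabeled graphs. We are not aware of minimax results for change-point or two-sample testing from independently sampled labeled subgraphs.

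When nodes are present with probability $p$, each pair is again observed with probability $p^2$, so \eqref{eq:links} is the natural guess for the boundary. We show that the guess is right when $Tp\ge1$, that is, when a typical node is observed at some date. When $Tp<1$, the boundary can be smaller by a polynomial factor. Most observed nodes are then seen only once, and their links cannot be compared across time. They nevertheless reveal the position in the network of the few nodes that are seen twice. As a result, a change can be detected although no edge is ever observed twice.

Our results are as follows. 1)~We prove a minimax lower bound for all values of $p$, $\rho$ and $T$ (Theorem~\ref{th:lower}). 2)~We construct a polynomial-time test that attains it, without logarithmic loss, whenever $T\ge\sqrt{n\rho}$ or $p\le n^{-1/2}$ (Theorem~\ref{th:upper} and Corollary~\ref{cor:boundary}). 3)~We show that the gain over \eqref{eq:links} disappears if the nodes seen once are discarded, or if the change is measured in Frobenius norm (Proposition~\ref{pr:nogain}). For short series with large samples our bounds differ in one term, and we leave that range open (Remark~\ref{rem:gap}).

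The test combines averaging over sub-samples, in the spirit of bagging \citep{Breiman}, with an energy statistic \citep{SR}. The lower bounds rely on the information-percolation method of \citet{PW} and \citet{AB}. The main new steps are a bounded link predictor that is accurate in spectral norm for every network, and a prior under which rotation invariance hides the direction of the change.

Section~\ref{sec:model} describes the model. Section~\ref{sec:problem} presents the tests and the results. The proofs are completed in the appendices.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, and $e=\{u,v\}$ always denotes an unordered pair of distinct nodes. For a matrix $M$, $\|M\|$ is the spectral norm and $\|M\|_F$ the Frobenius norm. The matrix $M_S$ is obtained by setting to zero the entries outside $S\times S$. The symbol $\odot$ is the entrywise product and $|x|$ is the Euclidean norm of a vector. A {\it $q$-sample} is a random subset of $[n]$ that contains each node independently with probability $q$. We use $\TV(P,Q)=\sup_A|P(A)-Q(A)|$ and $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. The letters $c,C$ denote positive constants that may change from line to line. They are absolute unless they are chosen in terms of the error levels $\alpha,\beta$.

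\section{Modeling dynamic networks with missing nodes}\label{sec:model}

Let $\rho,p\in(0,1]$ and $T\ge8$. Denote by $\mathcal M_n(\rho)$ the set of symmetric $n\times n$ matrices with zero diagonal and entries in $[0,\rho]$. The network at time $t\in[T]$ has a symmetric adjacency matrix $A^t$. The variables $A^t_e\sim\mathrm{Bernoulli}(\Theta^t_e)$ are independent over $e$ and $t$, and $\Theta^t\in\mathcal M_n(\rho)$.

Let $V_1,\dots,V_T$ be independent $p$-samples, independent of the networks. We observe the labeled induced subgraphs
\begin{equation}\label{eq:model}
Y^t=\bigl(V_t,\,A^t_{V_t}\bigr),\qquad 1\le t\le T .
\end{equation}
The parameters $n$, $p$ and $\rho$ are known. Two derived quantities govern the problem:
\begin{equation}\label{eq:dnu}
d=np\rho,\qquad \nu=Tnp^2 .
\end{equation}
Here $d$ bounds the expected degree inside a snapshot, and $\nu$ is essentially the expected total overlap of one snapshot with all the others.

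Links may be missing as well. If the pair $e$ is in addition recorded with probability $\Pi_e$ and set to zero otherwise, as in \citet{EK}, we obtain model \eqref{eq:model} with $\Pi\odot\Theta^t$ in place of $\Theta^t$.

\section{Change-point detection problem}\label{sec:problem}

We assume that $\Theta^t=\Theta^a$ for $t\le\tau$ and $\Theta^t=\Theta^b$ for $t>\tau$. The matrices $\Theta^a,\Theta^b\in\mathcal M_n(\rho)$ and the location $\tau\in[T/4,3T/4]$ are unknown. With $\Delta=\Theta^a-\Theta^b$, we test
$$
\mathrm H_0:\ \Delta=0\qquad\text{against}\qquad \mathrm H_1:\ \|\Delta\|\ge\cR .
$$

\subsection{Test statistics}\label{sec:stat}

We define a statistic $U$ and a scale $\theta$ separately for $Tp\ge1$ and for $Tp<1$. In both cases the decision rule is
\begin{equation}\label{eq:test}
\psi=\one\bigl\{U>(C_0/\alpha)^{1/2}\,\theta\bigr\},
\end{equation}
where $C_0$ is the absolute constant of Lemmas~\ref{lem:balanced} and~\ref{lem:energy}. Both statistics use auxiliary randomization.

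\paragraph{The case $Tp\ge1$.}
A node that happens to respond more often before the change than after it shifts a whole row of the CUSUM matrix. We remove this effect by balancing. Let $m=\lfloor T/8\rfloor$. Take disjoint blocks $J_1,J_2\subset[1,T/4]$ and $J_3,J_4\subset(3T/4,T]$ of $m$ dates each, and let
$$
N_u=\min_{l\le4}\#\{t\in J_l:u\in V_t\}.
$$
Independently for each node $u$ and each block, keep $N_u$ of the appearances of $u$, chosen uniformly at random. Let $Z^l_e$ be the sum of $A^t_e$ over the dates $t\in J_l$ at which both ends of $e$ are kept. Set
\begin{equation}\label{eq:U1}
U=\sum_e(Z^1_e-Z^3_e)(Z^2_e-Z^4_e),\qquad\theta=\rho\nu .
\end{equation}
Apart from the balancing, this is the split-sample statistic of \citet{GGCL}.

\paragraph{The case $Tp<1$.}
We assume $d\ge1$ and $\nu\ge1$; otherwise we take $\psi=0$. Put
$$
\bar\nu=\nu\wedge T,\qquad L=\bigl\lceil (d/\bar\nu)^{1/2}\bigr\rceil .
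$$
The statistic is built in three steps.

\begin{description}
\item[\it Step 1. Imputation.] Let $S\subset V_t$ and let $M$ be a symmetric $0$--$1$ matrix. In the graph $(M\odot A^t)_S$, delete all edges at the nodes of degree larger than $2(|S|+2)\rho$, and call the result $\tilde A$. Let $B(S,M)$ minimize, up to an additive error of $1$,
\begin{equation}\label{eq:impute}
\|B-\tilde A/\rho\|\quad\text{subject to}\quad 0\le B_e\le 1-M_e\ \text{ for all } e\subset S,
\end{equation}
over symmetric matrices $B=B_S$ with zero diagonal. The minimizer is selected by a fixed rule that depends only on $(S,M_S,\tilde A)$. Thus $B$ reproduces the data on the pairs with $M_e=1$ by bounded values placed on the {\it other} pairs.

\item[\it Step 2. Averaging.] Independently for each $t$, draw $M$ with i.i.d.\ Bernoulli$(1/2)$ entries $M_e$, and assign each node of $V_t$ uniformly at random to one of $L$ groups $S_1,\dots,S_L$. Let $M^e$ be $M$ with the entry at $e$ set to zero. For $e\subset V_t$ define
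\begin{equation}\label{eq:G}
G^t_e=\frac1L\sum_{l=1}^L B(S_l\cup e,M^e)_e\in[0,1].
\end{equation}

\item[\it Step 3. Comparison.] Let $m=\lfloor T/4\rfloor$, $t'=T+1-t$ and $\cE_{st}=\sum_{e\subset V_s\cap V_t}(G^s_e-G^t_e)^2$. Set
\begin{equation}\label{eq:U2}
U=\sum_{\substack{s,t\le m\\ s\ne t}}\frac{\cE_{st'}+\cE_{s't}-\cE_{st}-\cE_{s't'}}{(np^2)^2\,m(m-1)},
\qquad
\theta=\frac1{L\bar\nu}+\frac1{\nu^2}+\frac1{T\nu}.
\end{equation}
\end{description}
Problem \eqref{eq:impute} is a convex minimization over a box, so $U$ is computable in polynomial time.

Since $\Theta^t$ is arbitrary, $G^t_e$ need not be close to $\Theta^t_e/\rho$ for any particular pair. We use two weaker facts, proved in Lemma~\ref{lem:G}. The matrix $\E G^t$ is within $Cn\sqrt{L/d}$ of $\Theta^t/\rho$ in spectral norm, and every entry of $G^t$ has variance at most $C/L$. The choice of $L$ balances these two errors.

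\subsection{Definitions from minimax testing theory}

For a possibly randomized test $\psi$, let $\alpha(\psi)$ be the supremum of $\P\{\psi=1\}$ over $\mathrm H_0$. Let $\beta(\psi,\cR)$ be the supremum of $\P\{\psi=0\}$ over all $\Theta^a,\Theta^b,\tau$ allowed by $\mathrm H_1$, with $\sup\emptyset=0$.

\begin{definition}
The $(\alpha,\beta)$-minimax detection boundary is
$$
\cR^*=\inf\bigl\{\cR>0:\ \alpha(\psi)\le\alpha\text{ and }\beta(\psi,\cR)\le\beta\text{ for some test }\psi\bigr\}.
$$
\end{definition}

We always have $\|\Delta\|<n\rho$, and therefore $\cR^*\le n\rho$. We express the boundary as a fraction of this maximal value. Define $\varphi>0$ by
\begin{equation}\label{eq:phi}
\varphi^2=\begin{cases}
1\wedge\dfrac1{\rho\nu},& Tp\ge1,\\[3mm]
1\wedge\Bigl(\dfrac1d+\dfrac1{\sqrt{d\nu}}+\dfrac1{\nu^2}+\dfrac1{T\nu}\Bigr),& Tp<1 .
\end{cases}
\end{equation}
Let $\bar\varphi$ be defined in the same way, with $\sqrt{d\nu}$ replaced by $\sqrt{d\bar\nu}$.

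\subsection{The detection boundary}

We start with the upper bound.

\begin{theorem}\label{th:upper}
Let $\alpha,\beta\in(0,1)$. There is a constant $C^*$, depending only on $\alpha$ and $\beta$, such that the test \eqref{eq:test} satisfies
$$
\alpha(\psi)\le\alpha\quad\text{and}\quad\beta(\psi,\,C^*n\rho\,\bar\varphi)\le\beta .
$$
\end{theorem}

\begin{proof}
If $Tp<1$ and $d\wedge\nu<1$, then $\bar\varphi=1$, the alternative is empty for $C^*\ge1$, and $\psi=0$ makes no error. In all other cases, Lemmas~\ref{lem:balanced} and~\ref{lem:energy} show that $\E U=0$ under $\mathrm H_0$ and that
\begin{equation}\label{eq:var}
\Var U\le C_0(\theta^2+\theta\,\E U)
\end{equation}
under both hypotheses. By Chebyshev's inequality, the level is at most $\alpha$, and the type II error is at most $\beta$ once $\E U/\theta$ exceeds a constant depending on $\alpha,\beta$.

Let $\|\Delta\|\ge C^*n\rho\bar\varphi$ with $C^*\ge1$, which forces $\bar\varphi<1$. If $Tp\ge1$, Lemma~\ref{lem:balanced} gives $\E U\ge c(C^*)^2\theta$. If $Tp<1$, the choice of $L$ gives $L/d\le\bar\varphi^2$ and $\theta\le\bar\varphi^2$. Lemma~\ref{lem:energy} then gives $\E U\ge(C^*-C)^2\theta$ for $C^*\ge C$.
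\end{proof}

The next theorem gives the lower bound.

\begin{theorem}\label{th:lower}
Let $\alpha,\beta>0$ and $\alpha+\beta<1$. There are constants $c_*>0$ and $n_0$, depending only on $\alpha$ and $\beta$, such that for all $n\ge n_0$, $T\ge8$ and $p,\rho\in(0,1]$,
$$
\cR^*\ge c_*\,n\rho\,\varphi .
$$
\end{theorem}

The proof is given in Appendix~\ref{app:lower}. Each node carries a hidden sign, and under the alternative the signs are drawn afresh at the change-point. The law of the data on either side of $\tau$ is then the same under both hypotheses, and only the dependence between the two sides can reveal the change. We bound this dependence by counting cycles in a percolation process.

The difficult term is $(d\nu)^{-1/2}$. Where it dominates, the change is stronger than the noise of a single snapshot, so noise alone cannot hide it. We give the nodes Gaussian positions in dimension $r\asymp\sqrt{d\nu}$ and attach the signs to one coordinate. A snapshot determines the positions only up to a rotation, so it does not show which coordinate is the special one. The identity \eqref{eq:gram} turns this observation into an exact reduction.

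\begin{corollary}[Minimax detection boundary]\label{cor:boundary}
Let $\alpha+\beta<1$ and $n\ge n_0$. Assume that $np^2\le1$, or $Tp\ge1$, or $T\ge d$. This holds for every $p$ if $T\ge\sqrt{n\rho}$. Then
$$
c_*\,n\rho\,\varphi\le\cR^*\le\sqrt2\,C^*\,n\rho\,\varphi .
$$
\end{corollary}

\begin{proof}
In the first two cases $\bar\varphi=\varphi$. In the third, $(dT)^{-1/2}\le1/d$ and hence $\bar\varphi^2\le2\varphi^2$. If $T<1/p$ and $T<d$, then $T^2<n\rho$.
\end{proof}

Table~\ref{tab} spells out the boundary when the expected sample size is at most $\sqrt n$. In this case $1/(T\nu)\le1/\nu^2$. Only the last line has the form \eqref{eq:links}.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Range of $\nu=Tnp^2$ & Order of $\cR^*$ & Dependence on $T$\\
\hline
$\nu\le1$ & $n\rho$ & trivial boundary\\
$1\le\nu\le d^{1/3}$ & $\rho/(Tp^2)$ & $T^{-1}$\\
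$d^{1/3}\le\nu\le d$ & $n^{1/2}(\rho/p)^{3/4}\,T^{-1/4}$ & $T^{-1/4}$\\
$d\le\nu\le np$ & $(n\rho/p)^{1/2}$ & constant\\
$\nu\ge np$ & $p^{-1}(n\rho/T)^{1/2}$ & $T^{-1/2}$\\
\hline
\end{tabular}
\caption{The detection boundary for $np^2\le1$ and $d\ge1$.}\label{tab}
\end{table}

\begin{remark}\label{rem:gap}
Corollary~\ref{cor:boundary} leaves out the range $np^2>1$, $T<d\wedge p^{-1}$. Both theorems hold there, but the bounds may differ by a factor of order up to $(np^2)^{1/4}$. We do not know the boundary in this range. Note also that we measure sparsity by the largest entry of $\Theta^t$, which is more restrictive than the bound on expected degrees used for missing links by \citet{EK}.
\end{remark}

\begin{remark}
The tests use only the first and the last quarter of the series. If it is only known that $\tau\wedge(T-\tau)\ge m\ge2$, they can be run on the first and last $m$ snapshots, and Theorem~\ref{th:upper} holds with $4m$ in place of $T$. We do not claim that this is optimal when $m\ll T$.
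\end{remark}

\subsection{Missing nodes versus missing links}

The improvement over \eqref{eq:links} needs three things at once: the nodes seen a single time, the spectral norm, and the dependence between the missing entries.

\begin{proposition}\label{pr:nogain}
Under the assumptions of Theorem~\ref{th:lower}, the detection boundary is at least
$$
c\,n\rho\,\bigl(1\wedge(\rho\nu)^{-1/2}\bigr)=c\Bigl(n\rho\wedge p^{-1}\sqrt{n\rho/T}\Bigr),\qquad c=c(\alpha,\beta)>0,
$$
in each of the following variants of the problem:
\begin{itemize}
\item[(a)] the test ignores the links of the nodes that belong to exactly one $V_t$;
\item[(b)] the alternative is $\|\Delta\|_F\ge\cR$;
\item[(c)] at each date, the pairs are observed independently with probability $p^2$.
\end{itemize}
\end{proposition}

Part (a) covers every test restricted to the nodes common to all snapshots. Part (b) supports the choice of the spectral norm made by \citet{EK}. For $Tp\ge1$ the two norms have the same boundary, because Lemma~\ref{lem:balanced} involves only $\|\Delta\|_F$. For $Tp<1$ the two boundaries can differ by a polynomial factor.

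\medskip
\noindent{\bf Example.} Fix a small $\eps>0$ and consider changes with $\|\Delta\|\ge\eps n\rho$. Let $\rho\to0$, $np^2\le1$, and let $d$ be a large constant. With missing nodes, $T\asymp1/(np^2)$ snapshots suffice. With missing links and the same expected number of observed pairs per date, $T\gtrsim1/(\rho np^2)$ snapshots are necessary. In the first case the expected number of edges observed at two different dates is at most $(\rho\nu)^2\to0$.

\begin{thebibliography}{99}\small
\bibitem[Abbe and Boix-Adser\`a(2020)]{AB} Abbe, E. and Boix-Adser\`a, E. (2020). An information-percolation bound for spin synchronization on general graphs. {\it Ann. Appl. Probab.} 30. arXiv:1806.03227.
\bibitem[Bandeira and van Handel(2016)]{BvH} Bandeira, A. S. and van Handel, R. (2016). Sharp nonasymptotic bounds on the norm of random matrices with independent entries. {\it Ann. Probab.} 44.
\bibitem[Breiman(1996)]{Breiman} Breiman, L. (1996). Bagging predictors. {\it Machine Learning} 24.
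\bibitem[Carlen et~al.(2006)]{CLL} Carlen, E., Lieb, E. H. and Loss, M. (2006). An inequality of Hadamard type for permanents. {\it Methods Appl. Anal.} 13.
\bibitem[Dan(2026)]{Dan} Dan, S. (2026). Two-sample testing for random graphs without vertex correspondence. arXiv:2610.07503.
\bibitem[Davidson and Szarek(2001)]{DS} Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In {\it Handbook of the Geometry of Banach Spaces}, Vol. I.
\bibitem[Enikeeva and Klopp(2021)]{EK} Enikeeva, F. and Klopp, O. (2021). Change-point detection in dynamic networks with missing links. arXiv:2106.14470.
\bibitem[Fan et~al.(2025)]{FLLS} Fan, Y., Liu, J., Lv, J. and Sun, A. (2025). MOSAIC: Minimax-optimal sparsity-adaptive inference for change points in dynamic networks. arXiv:2509.06303.
\bibitem[Ghoshdastidar et~al.(2020)]{GGCL} Ghoshdastidar, D., Gutzeit, M., Carpentier, A. and von Luxburg, U. (2020). Two-sample hypothesis testing for inhomogeneous random graphs. {\it Ann. Statist.} 48.
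\bibitem[Huang and Yang(2026)]{HY} Huang, D. and Yang, P. (2026). Sample complexity of correlation detection in Erd\H{o}s--R\'enyi graphs. arXiv:2601.13966.
\bibitem[Joag-Dev and Proschan(1983)]{JP} Joag-Dev, K. and Proschan, F. (1983). Negative association of random variables with applications. {\it Ann. Statist.} 11.
\bibitem[Klusowski and Wu(2018)]{KW} Klusowski, J. M. and Wu, Y. (2018). Counting motifs with graph sampling. arXiv:1802.07773.
\bibitem[Kumar et~al.(2026)]{KTS} Kumar, A., Tang, M. and Sengupta, S. (2026). Predictive subsampling for scalable inference in networks. arXiv:2602.16041.
\bibitem[Le et~al.(2017)]{LLV} Le, C. M., Levina, E. and Vershynin, R. (2017). Concentration and regularization of random graphs. {\it Random Structures Algorithms} 51. arXiv:1506.00669.
\bibitem[Polyanskiy and Wu(2018)]{PW} Polyanskiy, Y. and Wu, Y. (2018). Application of information-percolation method to reconstruction problems on graphs. arXiv:1806.04195.
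\bibitem[Sz\'ekely and Rizzo(2013)]{SR} Sz\'ekely, G. J. and Rizzo, M. L. (2013). Energy statistics: a class of statistics based on distances. {\it J. Statist. Plann. Inference} 143.
\bibitem[Wang et~al.(2021)]{WYR} Wang, D., Yu, Y. and Rinaldo, A. (2021). Optimal change point detection and localization in sparse dynamic networks. {\it Ann. Statist.} 49.
\bibitem[Xu et~al.(2021)]{XDY} Xu, H., Dubey, P. and Yu, Y. (2021). Online network change point detection with missing values and temporal dependence. arXiv:2110.06450.
\end{thebibliography}

\appendix

\section{Upper bound results}

\subsection{The case $Tp\ge1$}

\begin{lemma}\label{lem:balanced}
Let $Tp\ge1$. The statistic \eqref{eq:U1} satisfies \eqref{eq:var} and $\E U\ge c(Tp^2)^2\|\Delta\|_F^2$. If $\Delta=0$, then $\E U=0$.
\end{lemma}

\begin{proof}
Let $a=mp\ge1/16$ and $w=mp^2$, so that $\theta\asymp n\rho w$. The $N_u$ are i.i.d., and each is the minimum of four independent copies of $X\sim\mathrm{Bin}(m,p)$. The Paley--Zygmund inequality gives $\P\{X\ge a/2\}\ge c$. Hence
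$$
\E N_u^2\ge ca^2,\qquad\E N_u^4\le Ca^4,\qquad\Var(N_u^2)\le4\,\E(X^2-a^2)^2\le Ca^3 .
$$

Condition on $N=(N_u)$. The sets of kept dates are then uniform subsets of the prescribed sizes, independent over nodes and blocks. For $e=\{u,v\}$, the number of dates in a block kept for both ends is hypergeometric. Its mean is $w_e=N_uN_v/m$ and its variance is at most $w_e$. So $Z^l_e$ has mean $w_e\Theta^a_e$ or $w_e\Theta^b_e$, and variance at most $\rho w_e$.

Given also the kept dates of $u$, the variables $Z^l_{uv}$ and $Z^l_{uv'}$ are independent for $v\ne v'$, and their means do not depend on these dates. The entries of $Z^l$ are therefore uncorrelated given $N$. It follows that
$$
\E[U\mid N]=\sum_ew_e^2\Delta_e^2,\qquad
\Var[U\mid N]\le4\rho^2\sum_ew_e^2+4\rho\sum_ew_e^3\Delta_e^2 .
$$
This gives the claims on $\E U$, and also $\E\Var[U\mid N]\le C(\theta^2+\rho w\,\E U)$. Finally, by the Efron--Stein inequality,
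$$
\Var\E[U\mid N]\le\frac{Ca^7}{m^4}\sum_u\Bigl(\sum_v\Delta_{uv}^2\Bigr)^2\le\frac{Cw^4}{a}\,n\rho^2\|\Delta\|_F^2\le C\theta\,\E U,
$$
where the last step uses $w\le a$ and $\rho\le1$.
\end{proof}

\subsection{The case $Tp<1$}

In the next two lemmas we fix a date $t$, omit it from the notation, and put $W=\Theta/\rho$. For the analysis we define $B(S,M)$ and $G_e$ for all $S\subset[n]$ and all $e$, using the full matrix $A$.

\begin{lemma}\label{lem:impute}
Let $S$ be a fixed set of $N$ nodes and let $M$ have i.i.d.\ Bernoulli$(1/2)$ entries. Then $\E\|2B(S,M)-W_S\|\le C\sqrt{N/\rho}$.
\end{lemma}

\begin{proof}
The norm is always at most $2N$, so we may assume $N\rho\ge1$. The matrix $B^0$ with entries $(1-M_e)W_e$, $e\subset S$, is feasible in \eqref{eq:impute}. Hence $\|B-\tilde A/\rho\|\le\|B^0-\tilde A/\rho\|+1$, and
\begin{equation}\label{eq:tri}
\|B-W_S/2\|\le\|B^0-W_S/2\|+2\|\tilde A/\rho-W_S/2\|+1 .
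\end{equation}
The first matrix on the right has independent, centered and bounded entries. Its expected norm is at most $C\sqrt N$ \citep{BvH}.

The graph $(M\odot A)_S$ has mean $\rho W_S/2$. Add two auxiliary nodes, joined only to each other, with probability $\rho$. Proposition~\ref{pr:LLV} then applies with $D=(N+2)\rho$. By Chernoff's bound, a given degree exceeds $2D$ with probability at most $e^{-D/3}$. So more than $10(N+2)/D$ degrees do so with probability at most $De^{-D/3}$. Outside an event of probability at most $1/N+De^{-D/3}\le C(N\rho)^{-1/2}$, the second term of \eqref{eq:tri} is therefore at most $C\sqrt{N/\rho}$. On that event we use the bound $2N$.
\end{proof}

\begin{lemma}\label{lem:G}
Let $F$ be the symmetric matrix with zero diagonal and entries $F_e=\E G_e$. Then $G_e$ is independent of the event $\{e\subset V\}$, and
\begin{itemize}
\item[(i)] $\|F-W\|\le Cn\sqrt{L/d}$;
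\item[(ii)] $\E[(G_e-F_e)^4\mid R\subset V]\le C/L^2$ for every $e$ and every set $R$ of at most four nodes.
\end{itemize}
\end{lemma}

\begin{proof}
Give a node the label $l$ if it belongs to $S_l$, and the label $0$ if it is absent. The labels are i.i.d., and each $S_l$ is a $q$-sample with $q=p/L$. The variable $G_e$ does not depend on the labels of the ends of $e$, which gives the independence.

(i) Let $S$ be a $q$-sample. The entry $B(S,M)_e$ vanishes unless $e\subset S$ and $M_e=0$. This event has probability $q^2/2$, and conditionally on it the entry has mean $F_e$. Hence
$$
F-W=q^{-2}\,\E\bigl[2B(S,M)-W_S\bigr].
$$
For a unit vector $x$, Lemma~\ref{lem:impute} and Jensen's inequality give
$$
|x^\top(F-W)x|\le Cq^{-2}\sum_ux_u^2\,\E\Bigl[\one\{u\in S\}\sqrt{|S|/\rho}\Bigr]\le Cq^{-1}\sqrt{(1+nq)/\rho}.
$$
Since $L\le2d\le2np$, we have $nq\ge1/2$, and (i) follows.

(ii) The $l$th term of \eqref{eq:G} depends on $(A,M)$ only through the pairs in $S_l\cup e$ other than $e$. These sets of pairs are disjoint for different $l$. Given the labels, the terms are thus independent and lie in $[0,1]$. Their conditional means are $g(S_l)$, for a single function $g$ with values in $[0,1]$. Hoeffding's inequality and Lemma~\ref{lem:groups} give $\E(G_e-F_e)^4\le C/L^2$.

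To condition on $R\subset V$, give each absent node of $R$ a uniform label in $[L]$. This alters at most four terms, and so changes $G_e$ by at most $4/L$.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $Tp<1$ and $d,\nu\ge1$. The statistic \eqref{eq:U2} satisfies \eqref{eq:var}, $\E U\ge0$, and
$$
(\E U)^{1/2}\ge\frac{\|\Delta\|}{n\rho}-C\sqrt{L/d}.
$$
If $\Delta=0$, then $\E U=0$.
\end{lemma}

\begin{proof}
Let $F^a_e,F^b_e$ be the means of $G_e$ before and after the change, and let $v^a_e,v^b_e\le C/L$ be its variances. Put
$$
\mu=F^a-F^b,\quad\delta=n^{-2}\sum_e\mu_e^2,\quad\xi^t=G^t-\E G^t,\quad k_1=np,\quad k_2=np^2 .
$$
Note that $|\mu_e|\le1$ and $k_1\ge\nu\ge1$. Let $h_{st}$ be the numerator in \eqref{eq:U2}.

\smallskip\noindent{\it Step 1. The mean.} For distinct $s,t\le m$ we have
$$
\E\cE_{st'}=p^4\sum_e(\mu_e^2+v^a_e+v^b_e),\qquad\E\cE_{st}=2p^4\sum_ev^a_e,\qquad\E\cE_{s't'}=2p^4\sum_ev^b_e .
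$$
Thus $\E U=2\delta=n^{-2}\|\mu\|_F^2\ge n^{-2}\|\mu\|^2$. Lemma~\ref{lem:G}(i) gives the claims on the mean.

\smallskip\noindent{\it Step 2. Two elementary bounds.} Let $I$ be a $(k/n)$-sample and let $c_e$ be real numbers. Let $X_e$ be random variables with $\E[|X_eX_f|\mid e\cup f\subset I]\le\sigma^2$ for all $e,f$. Separating the cases $|e\cup f|=2,3,4$ and using $2|c_ec_f|\le c_e^2+c_f^2$, we get
\begin{equation}\label{eq:elem}
\Var\sum_{e\subset I}c_e\le C\,\frac{k^2+k^3}{n^2}\sum_ec_e^2,\qquad
\E\Bigl(\sum_{e\subset I}c_eX_e\Bigr)^2\le C\sigma^2\,\frac{k^2+k^4}{n^2}\sum_ec_e^2 .
\end{equation}

\smallskip\noindent{\it Step 3. The variance.} Let $\mathcal Z_s$ collect the data and the auxiliary variables of the dates $s$ and $s'$. Then $k_2^2U$ is a $U$-statistic of the i.i.d.\ variables $\mathcal Z_1,\dots,\mathcal Z_m$, with symmetric kernel $h$. Hoeffding's variance formula gives
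\begin{equation}\label{eq:hoeff}
\Var U\le\frac C{k_2^4}\Bigl(\frac{\Var\E[h_{12}\mid\mathcal Z_1]}{T}+\frac{\Var h_{12}}{T^2}\Bigr).
\end{equation}
The conditional expectation is the sum of
$$
p^2\sum_{e\subset V_1}\bigl(\mu_e^2+v^b_e-v^a_e+2\mu_e\xi^1_e\bigr)
$$
and of the analogous term for the date $1'$. By \eqref{eq:elem} with $k=k_1$ and Lemma~\ref{lem:G}(ii),
$$
\Var\E[h_{12}\mid\mathcal Z_1]\le Cp^4\bigl(k_1^3(\delta+L^{-2})+k_1^4\delta/L\bigr).
$$
Next, write $\cE_{12'}=\sum_{e\subset V_1\cap V_{2'}}(\mu_e^2+2\mu_eX_e+X_e^2)$ with $X=\xi^1-\xi^{2'}$. Apply \eqref{eq:elem} with $k=k_2$ to each of the three sums, using Lemma~\ref{lem:G}(ii) for the last two. The other terms of $h_{12}$ are handled in the same way, with $\mu$ replaced by $-\mu$ or $0$. We obtain
$$
\Var h_{12}\le C\bigl((k_2^2+k_2^3)\delta+(k_2^2+k_2^4)(\delta/L+L^{-2})\bigr).
$$
Substitute both bounds in \eqref{eq:hoeff}, and use $k_2=pk_1$ and $Tk_2=\nu$:
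$$
\Var U\le C\delta\Bigl(\frac1{Tk_1}+\frac1{TL}+\frac1{\nu^2}+\frac1{T\nu}+\frac1{L\bar\nu^2}\Bigr)+\frac C{L^2}\Bigl(\frac1{Tk_1}+\frac1{\bar\nu^2}\Bigr).
$$
Since $Tk_1\ge T\nu\ge\bar\nu^2\ge1$, the right-hand side is at most $C(\delta\theta+\theta^2)$.
\end{proof}

\section{Lower bound results}\label{app:lower}

\subsection{General idea of the construction}

Fix $\tau=\lfloor T/2\rfloor$ and $\gamma=(1-\alpha-\beta)/3$. Our priors have the form $\Theta^a=\Theta(\zeta^a)$, $\Theta^b=\Theta(\zeta^b)$, where $\zeta^a,\zeta^b$ are vectors of i.i.d.\ uniform signs. The map $\Theta(\cdot)$ may itself be random. Under $\P_0$ we take $\zeta^a=\zeta^b$, and under $\P_1$ the two vectors are independent. To prove $\cR^*\ge\cR$, it suffices to show that
\begin{equation}\label{eq:goal}
\TV(\P_0^Y,\P_1^Y)\le\gamma\qquad\text{and}\qquad\P_1\{\|\Delta\|<\cR\}\le\gamma,
\end{equation}
where $\P_i^Y$ is the law of the data. Indeed, a test with errors at most $\alpha$ and $\beta$ at the radius $\cR$ would have $\P_1\{\psi=1\}-\P_0\{\psi=1\}\ge1-\beta-\gamma-\alpha=2\gamma$. We may treat the terms of \eqref{eq:phi} one at a time.

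\subsection{Auxiliary lemma}

Suppose that we make one observation for each $(t,e)$ in a fixed set. The observations are independent given the signs. The law of the observation at $(t,\{u,v\})$ depends only on the product $\zeta_u\zeta_v$ of the signs in force at time $t$. Let $\lambda_{t,e}$ bound the squared Hellinger distance between its two possible laws.

Declare each $(t,e)$ {\it open}, independently, with probability $\lambda_{t,e}\wedge1$. The open pairs form a multigraph $\cG$ on $[n]$ whose edges carry dates. Let $\cG^a$ and $\cG^b$ consist of its edges with $t\le\tau$ and $t>\tau$. A simple cycle, possibly of length two, is {\it mixed} if it has edges in both $\cG^a$ and $\cG^b$. The rank $\rk$ of a multigraph is its number of vertices minus its number of connected components.

\begin{lemma}\label{lem:perc}
The laws of these observations under $\P_0$ and $\P_1$ satisfy
$$
\KL(\P_0,\P_1)\le\E\bigl[\rk\cG^a+\rk\cG^b-\rk\cG\bigr].
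$$
For any multigraph with dated edges, the quantity in brackets is at most the number of mixed cycles.
\end{lemma}

\begin{proof}
Let $O^a,O^b$ be the observations on the two sides of $\tau$. Their law under $\P_1$ is the product of their marginals under $\P_0$. So the divergence equals the mutual information $I(O^a;O^b)$ under $\P_0$. We use the comparison with erasure channels of \citet{PW}, and recall its proof.

Consider one observation $O$ of a sign $X$, with conditional densities $f_\pm$ and Hellinger bound $\lambda$. When $\P\{X=1\}=x$, let $J(x)=I(X;O)$ and let $h(x)$ be the entropy of $X$. By the Cauchy--Schwarz inequality,
$$
-J''(x)=\int\frac{(f_+-f_-)^2}{xf_++(1-x)f_-}\le\frac{\lambda}{x(1-x)}=-\lambda h''(x).
$$
Thus $\lambda h-J$ is concave. Together with data processing, this gives $I(Z;O)\le(\lambda\wedge1)I(Z;X)$ for every Markov chain $Z-X-O$. Now let $O$ be a component of $O^a$, and let $O'$ be the remaining components. Applying the last inequality conditionally on $O'$ yields
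$$
I(O^a;O^b)\le I(O';O^b)+(\lambda\wedge1)\,I(X;O^b\mid O').
$$
The right-hand side is the mutual information obtained when $O$ is replaced by an observation that shows $X$ with probability $\lambda\wedge1$ and is blank otherwise. We make this replacement for every observation in turn, on both sides of $\tau$.

The sign products along the edges of a multigraph have entropy equal to its rank times $\log2$. This gives the first claim. The quantity in brackets is the dimension of the cycle space of $\cG$ modulo the cycle spaces of $\cG^a$ and $\cG^b$. This quotient is spanned by the mixed cycles.
\end{proof}

A mixed cycle splits into $\ell\ge2$ maximal paths with a constant date. We call them {\it runs}. A node where two runs meet is present at two different dates.

\subsection{Three priors of bounded rank}\label{sec:easy}

\paragraph{The terms $1/d$ and $1/(\rho\nu)$.}
For $\eps\in(0,1]$ let
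\begin{equation}\label{eq:sbm}
\Theta(\zeta)_{uv}=\frac\rho2(1+\eps\zeta_u\zeta_v),\qquad u\ne v .
\end{equation}
Under $\P_1$, with probability at least $1-2/n$,
\begin{equation}\label{eq:sep}
\|\Delta\|\ge\frac{(\zeta^a)^\top\Delta\zeta^a}n=\frac{\rho\eps}{2n}\bigl(n^2-\langle\zeta^a,\zeta^b\rangle^2\bigr)\ge\frac{\eps n\rho}4 .
\end{equation}
Given the sets $V_t$, Lemma~\ref{lem:perc} applies with $\lambda=2\rho\eps^2$. We count mixed cycles in expectation. Each run contributes a factor $Tnp^2\lambda$ for its date, its first node and its first edge. Each interior node of a run, with the edge that follows it, contributes a factor $np\lambda$. Therefore, if $np\lambda<1$,
\begin{equation}\label{eq:count}
\KL(\P_0^Y,\P_1^Y)\le\sum_{\ell\ge2}\Bigl(\frac{\nu\lambda}{1-np\lambda}\Bigr)^\ell .
\end{equation}
Take $\eps^2=c\min\{1,1/d,1/(\rho\nu)\}$ with $c=c(\gamma)$ small. Pinsker's inequality gives \eqref{eq:goal} with $\cR=\eps n\rho/4$. Since $\rho\nu=Tp\,d$, this proves Theorem~\ref{th:lower} for $Tp\ge1$, and it gives the term $1/d$ for $Tp<1$. From now on $Tp<1$.

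\paragraph{The term $1/\nu^2$.}
Use \eqref{eq:sbm} with $\eps=1$ on a fixed set of $b=\lfloor n\min(1,c/\nu)\rfloor$ nodes, and let $\Theta$ vanish elsewhere. Join such a node $u$ to the date $t$ if $u\in V_t$. The resulting bipartite graph contains a cycle with probability at most $\sum_{\ell\ge2}(Tbp^2)^\ell$, which is at most $\gamma$ for small $c$. If it contains none, no mixed cycle is possible, and the conditional laws of the data coincide by Lemma~\ref{lem:perc}.

If $b\ge2/\gamma$, then \eqref{eq:sep} gives \eqref{eq:goal} with $\cR=b\rho/4$. If $b<2/\gamma$, then $1\wedge\nu^{-2}\le C/n$, and this term is dominated by $1\wedge d^{-1}$ because $d\le n$.

\paragraph{The term $1/(T\nu)$.}
Fix a set $J$ of $b=\lfloor\min\{n/2,c(Tp)^{-2}\}\rfloor$ nodes. Let $\Theta(\zeta)_{uv}=\rho\one\{\zeta_u=1\}$ for $u\in J$, $v\notin J$, and let $\Theta$ vanish on all other pairs. With probability at least $1-c$, no node of $J$ is present at two dates. The conditional laws of the data then coincide.

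Under $\P_1$, at least $b/4$ signs in $J$ change with probability at least $1-4/b$, and then $\|\Delta\|^2\ge\rho^2bn/8$. If $b\ge4/\gamma$, this is of order $(n\rho)^2(1\wedge(T\nu)^{-1})$, and \eqref{eq:goal} holds with $c=\gamma$. If $b<4/\gamma$, the term is at most $C/n$ and is again dominated.

\subsection{The term $(d\nu)^{-1/2}$}

Let $K$ be a large constant depending on $\gamma$. If $\nu<1$ or $d<K^2\nu$, this term is dominated by those already obtained. We therefore assume $1\le\nu\le d/K^2$ and set
$$
r=\bigl\lceil K\sqrt{d\nu}\,\bigr\rceil,\qquad\eta=100\,d/r^2 .
$$
Then $K^2\nu\le r\le2d$ and $\eta\nu\le100/K^2$.

\paragraph{\it Step 1. The prior.}
Let $\bar x_u\sim\mathcal N(0,\id_{r-1})$ and $\omega_u\sim|\mathcal N(0,1)|$ be independent and common to both sides of $\tau$. The vector $x_u=(\bar x_u,\zeta_u\omega_u)$ is standard Gaussian in $\mathbb R^r$. With $\Phi$ the standard normal distribution function, let
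$$
\Theta(\zeta)_{uv}=\rho\,\Phi\bigl(\langle x_u,x_v\rangle/\sqrt r\bigr),\qquad u\ne v .
$$
Put $s_{uv}=\langle\bar x_u,\bar x_v\rangle/\sqrt r$ and $h_{uv}=\omega_u\omega_v/\sqrt r$. Then
$$
(\zeta^a)^\top\Delta\zeta^a=\rho\sum_{u\ne v}\one\{\zeta^a_u\zeta^a_v\ne\zeta^b_u\zeta^b_v\}\bigl[\Phi(s_{uv}+h_{uv})-\Phi(s_{uv}-h_{uv})\bigr].
$$
All terms of the sum are nonnegative. A term is at least $c/\sqrt r$ if its indicator equals one, $|s_{uv}|\le2$ and $\omega_u,\omega_v\in[1/2,1]$. Under $\P_1$ this event has probability at least $c$, and the events for disjoint pairs are independent. By Chebyshev's inequality,
$$
\P_1\{\|\Delta\|<c\,n\rho/\sqrt r\}\le C/n .
$$
This is the required separation. It remains to bound the total variation distance.

\paragraph{\it Step 2. Rotating a snapshot.}
Let $N_u=\#\{t:u\in V_t\}$. Call $u$ {\it shared} if $N_u\ge2$, and let $S_t$ be the set of shared nodes in $V_t$. Let $\cH$ be the $\sigma$-field generated by all the $N_u$ and by $(\bar x_u,\omega_u)$ for shared $u$. We realize the edges as
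\begin{equation}\label{eq:probit}
A^t_{uv}=M^t_{uv}\,\one\bigl\{\langle x_u,x_v\rangle/\sqrt r+g^t_{uv}>0\bigr\},
\end{equation}
with independent $M^t_e\sim\mathrm{Bernoulli}(\rho)$ and $g^t_e\sim\mathcal N(0,1)$.

Fix $t$. Let $X$ be the $|S_t|\times r$ matrix with rows $(\bar x_u,0)$, and let $z=(\zeta_u\omega_u)_{u\in S_t}$. The shared nodes have Gram matrix $XX^\top+zz^\top$. The other nodes of $V_t$ have independent standard Gaussian positions, which enter no other snapshot.

Two configurations with the same Gram matrix differ by an orthogonal map. We may therefore replace the shared positions by the rows of any $|S_t|\times r$ matrix $X'$ with this Gram matrix, and the other positions by fresh independent vectors $y^t_w\sim\mathcal N(0,\id_r)$. The joint law of the data is unchanged, provided $X'$ does not depend on the $y^t_w$.

Suppose that
\begin{equation}\label{eq:good1}
|S_t|\le r/8,\qquad XX^\top\succeq(r/16)\,\id,\qquad\sum_{u\in S_t}\omega_u^2\le r/2 .
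\end{equation}
The number $a=\frac12-2|z|^2/r$ does not depend on the signs, and $|a|\le1/2$. Choose, as a function of $X$, a matrix $O$ with $|S_t|$ orthonormal rows that are orthogonal to the rows of $X$. Set
$$
R=a(XX^\top)^{-1}X+\Bigl(\frac4r\,\id-a^2(XX^\top)^{-1}\Bigr)^{1/2}O .
$$
The square root exists by \eqref{eq:good1}. We have $XR^\top=a\,\id$ and $RR^\top=(4/r)\,\id$. Consequently $X'=X+zz^\top R$ satisfies
\begin{equation}\label{eq:gram}
X'X'^\top=XX^\top+\bigl(2a+4|z|^2/r\bigr)zz^\top=XX^\top+zz^\top .
\end{equation}
The signs now enter only through $zz^\top$, linearly, and multiplied by a matrix of norm $2/\sqrt r$. If \eqref{eq:good1} fails, we take for $X'$ the matrix with rows $(\bar x_u,\zeta_{u_0}z_u)$, where $u_0$ is the first node of $S_t$. This matrix also depends on the signs only through their pairwise products.

\paragraph{\it Step 3. Reduction to observations of sign products.}
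For $u\in S_t$, let $Q_u$ be the matrix whose rows are the $y^t_w$ with $w\in V_t\setminus S_t$ and $M^t_{uw}=1$. Call the date $t$ {\it good} if \eqref{eq:good1} holds and $\|Q_u\|^2\le24d$ for all $u\in S_t$. Call it {\it bad} otherwise. We reveal to the statistician $\cH$ and all $V_t$, $M^t$ and $y^t$. These variables are independent of the signs and have the same law under $\P_0$ and $\P_1$.

Let $t$ be good, and consider the Gaussian variables thresholded in \eqref{eq:probit}. Up to a known shift, those between $u\in S_t$ and the non-shared nodes form the vector
$$
\Lambda_u(z_uz)+\mathcal N(0,\id),\qquad\Lambda_u=r^{-1/2}Q_uR^\top,\qquad\|\Lambda_u\|^2\le96d/r^2\le\eta .
$$
This vector can be simulated from $z_uz+\eta^{-1/2}\mathcal N(0,\id)$: apply $\Lambda_u$ and add independent Gaussian noise with covariance $\id-\eta^{-1}\Lambda_u\Lambda_u^\top$. The coordinate $z_u^2$ is known.

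Between two shared nodes the variable is $z_uz_v/\sqrt r+\mathcal N(0,1)$, up to a known shift, and $1/r\le\eta$. Between two non-shared nodes it does not involve the signs. Hence a good snapshot can be simulated from three independent observations $z_uz_v+\eta^{-1/2}\mathcal N(0,1)$ for each pair in $S_t$. Since $H^2(\mathcal N(m,\id),\mathcal N(-m,\id))\le|m|^2$, we may take
$$
\lambda_{t,uv}=3\eta\,\omega_u^2\omega_v^2 .
$$
A bad snapshot can be simulated from the exact products $\zeta_u\zeta_v$, $u,v\in S_t$. For a bad date, all pairs in $S_t$ are thus open.

We apply Lemma~\ref{lem:perc} given the revealed variables. For each bad date, replace the clique on $S_t$ by a star with a new center, whose edges carry the date $t$. This leaves $\rk\cG^a+\rk\cG^b-\rk\cG$ unchanged. Let $\mathcal C$ be the number of mixed cycles in the new multigraph. By Pinsker's and Jensen's inequalities,
\begin{equation}\label{eq:tvC}
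\TV(\P_0^Y,\P_1^Y)\le\E\Bigl[1\wedge\sqrt{\E[\mathcal C\mid\cH]}\Bigr].
\end{equation}

\paragraph{\it Step 4. Bad dates are rare.}
The variable $|S_1|$ is binomial with mean at most $\nu\le r/K^2$. It exceeds $r/8$ with probability at most $e^{-cr}$. Given $|S_1|\le r/8$, the other two conditions in \eqref{eq:good1} fail with probability at most $Ce^{-cr}$, by \eqref{eq:gauss} and the tail bound for $\chi^2$ variables.

For $u\in S_1$, the number of rows of $Q_u$ is stochastically dominated by $\mathrm{Bin}(n,p\rho)$. It exceeds $4d$ with probability at most $e^{-d}$. Otherwise \eqref{eq:gauss} gives $\|Q_u\|^2\le(2\sqrt d+2\sqrt r)^2\le24d$ with probability at least $1-e^{-r/2}$. Summing over $u$, we obtain
\begin{equation}\label{eq:bad}
\P\{1\text{ is bad}\}\le Cr\,e^{-cr}.
\end{equation}

\paragraph{\it Step 5. Counting mixed cycles.}
Given $\cH$, the sets $\{t:u\in V_t\}$ are independent uniform subsets of $[T]$ of sizes $N_u$. The indicators $\one\{u\in V_t\}$ are therefore negatively associated. In particular, for nonnegative nondecreasing functions of disjoint sets of these indicators, the mean of the product is at most the product of the means \citep{JP}. For fixed $\cH$, $M^t$ and $y^t$, adding nodes to $V_t$ cannot turn a bad date into a good one. Also, the pairs $(M^t,y^t)$ are independent over $t$.

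A run of a mixed cycle is either a path of open pairs at a good date, or a passage through the center of a star. The cycle is simple, so a bad date is used by at most one run. Negative association then bounds the probability of the cycle by a product over its runs.

Put $\pi_u=\one\{N_u\ge2\}N_u/T$ and $\chi=3\eta\sum_w\pi_w\omega_w^4$, and suppose that $\chi<1$. Summed over their dates and interior nodes, the runs from $u$ to $v\ne u$ contribute at most $\Gamma_{uv}=\Gamma'_{uv}+\Gamma''_{uv}$, where
$$
\Gamma'_{uv}=\frac{3\eta T\,\pi_u\omega_u^2\,\pi_v\omega_v^2}{1-\chi},\qquad
\Gamma''_{uv}=T\,\P\{u,v\in S_1,\ 1\text{ is bad}\mid\cH\}.
$$
Setting the diagonal of $\Gamma$ to zero, we get
\begin{equation}\label{eq:trace}
\E[\mathcal C\mid\cH]\le\sum_{\ell\ge2}\operatorname{tr}\Gamma^\ell\le\sum_{\ell\ge2}\|\Gamma\|_F^\ell .
\end{equation}

We have $\E\sum_u\pi_u=\E|S_1|\le\nu$ and $\E\,T\sum_u\pi_u^2\le(2n/T)\,\E N_1(N_1-1)\le2\nu$. Since $\E\omega_u^4=3$,
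$$
\E\chi\le9\eta\nu\le C/K^2,\qquad
\E\bigl[(1-\chi)\|\Gamma'\|_F\,\one\{\chi<1\}\bigr]\le18\eta\nu\le C/K^2 .
$$
For the second matrix, use $\Gamma''_{uv}\le T\pi_u\pi_v\le N_uN_v/T$. With $Z=\sum_{u\in S_1}N_u$, this gives
$$
\E\|\Gamma''\|_F^2\le\E\bigl[Z^2\,\one\{1\text{ is bad}\}\bigr].
$$
The variable $Z$ is a sum of $n$ independent terms. As $Tp<1$, the first four moments of each term are at most $CTp^2$. Hence $\E Z^4\le C\nu^4\le Cr^4$. By the Cauchy--Schwarz inequality and \eqref{eq:bad}, $\E\|\Gamma''\|_F^2\le Cr^3e^{-cr}$.

Recall that $r\ge K^2$. Thus $\chi$ and $\|\Gamma\|_F$ tend to zero in probability as $K\to\infty$, uniformly in all other parameters. By \eqref{eq:tvC} and \eqref{eq:trace}, the total variation distance is at most $\gamma$ for $K$ large enough. Together with Step~1, this gives \eqref{eq:goal} with $\cR=c\,n\rho/\sqrt r$ for $n\ge n_0$. The proof of Theorem~\ref{th:lower} is complete.\hfill$\square$

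\subsection{Proof of Proposition~\ref{pr:nogain}}

Take $\eps^2=c\min\{1,1/(\rho\nu)\}$ and $\lambda=2\rho\eps^2$, so that $\nu\lambda\le2c$.

For (a), use the prior \eqref{eq:sbm}. Every node of a cycle must now be present at two dates at least. So \eqref{eq:count} holds with $\nu\lambda$ in place of $np\lambda$.

For (c), use the same prior. The expected number of mixed cycles is at most $\sum_{\ell\ge2}(\nu\lambda)^\ell$.

For (b), attach the signs to the pairs and let $\Theta(\zeta)_e=\frac\rho2(1+\eps\zeta_e)$. Under $\P_1$ we have $\|\Delta\|_F\ge\eps n\rho/4$ with probability at least $1-C/n^2$. The erasure comparison in the proof of Lemma~\ref{lem:perc} still applies. It bounds the divergence by the expected number of pairs that are open on both sides of $\tau$. This number is at most $n^2(Tp^2\lambda)^2=(\nu\lambda)^2$.

In each case \eqref{eq:goal}, with the relevant norm and data, holds for small $c$.\hfill$\square$

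\section{Auxiliary results}

\subsection{Concentration inequalities for random matrices}

\begin{proposition}[{\citealp[Theorem 2.1]{LLV}}]\label{pr:LLV}
Let $A$ be the adjacency matrix of a graph on $N$ nodes with independent edges, and let $D=N\max_e\E A_e$. With probability at least $1-1/N$ the following holds. If the weights of the edges at any set of at most $10N/D$ nodes are reduced, and the resulting matrix $A'$ has maximal degree $D'$, then $\|A'-\E A\|\le C(\sqrt D+\sqrt{D'})$.
\end{proposition}

Let $Q$ be a $k\times l$ matrix with i.i.d.\ standard normal entries, $k\le l$, and let $x>0$. By \citet[Theorem II.13]{DS}, each of the inequalities
\begin{equation}\label{eq:gauss}
\sigma_{\min}(Q)\ge\sqrt l-\sqrt k-x,\qquad\|Q\|\le\sqrt l+\sqrt k+x
\end{equation}
holds with probability at least $1-e^{-x^2/2}$.

\subsection{Averages over disjoint random groups}

The groups in \eqref{eq:G} are disjoint and hence dependent. The next lemma shows that this costs only a constant. Its proof uses an entropy inequality of the type established for permutations by \citet{CLL}.

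\begin{lemma}\label{lem:groups}
Let $X_1,\dots,X_n$ be i.i.d.\ labels in $\{0,\dots,L\}$ with $\P\{X_u=l\}=q\le1/2$ for each $l\in[L]$. Let $S_l=\{u:X_u=l\}$, and let $g$ map subsets of $[n]$ to $[0,1]$. Then $\bar g=L^{-1}\sum_{l=1}^Lg(S_l)$ satisfies
$$
\P\{|\bar g-\E\bar g|\ge x\}\le2e^{-2Lx^2/5},\qquad x>0 .
$$
\end{lemma}

\begin{proof}
Let $\phi_q(y)=y\log(y/q)-y+q\ge0$. On $(0,1]$ we have $\phi_q''\ge1$, so $\phi_q(y)\ge(y-q)^2/2$. Also $\phi_{1-q}(1-y)\le(y-q)^2/(1-q)\le4\phi_q(y)$. Hence
$$
\KL\bigl(\mathrm{Bernoulli}(y),\mathrm{Bernoulli}(q)\bigr)=\phi_q(y)+\phi_{1-q}(1-y)\le5\phi_q(y).
$$
Let $Q$ be any other law of the labels, and put $y_{u,l}=Q\{X_u=l\mid X_1,\dots,X_{u-1}\}$. Let $D_l$ be the divergence between the laws of $S_l$ under $Q$ and under $\P$. The chain rule and convexity give
$$
\sum_{l=1}^LD_l\le5\sum_u\E_Q\sum_{l=1}^L\phi_q(y_{u,l})\le5\,\KL(Q,\P).
$$
By Pinsker's inequality,
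$$
|\E_Q\bar g-\E\bar g|\le\frac1L\sum_{l=1}^L\sqrt{D_l/2}\le\sqrt{5\,\KL(Q,\P)/(2L)}.
$$
Take for $Q$ the law $\P$ conditioned on $E=\{\bar g-\E\bar g\ge x\}$, assuming $\P(E)>0$. Then $\KL(Q,\P)=-\log\P(E)$, and so $\P(E)\le e^{-2Lx^2/5}$. The lower tail is treated in the same way.
\end{proof}

\end{document}
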